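\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{.\,.}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\expand}{\mathsf{expand}}
\newcommand{\paths}{\mathsf{paths}}
\newcommand{\vect}{\mathsf{vec}}
\newcommand{\ham}{\mathsf{ham}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rank and Select in Grammar-Compressed Strings:\\
Truly Subquadratic Space if $\omega=2$}
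\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\rank$ query to a string $T$ counts the occurrences of a given character in a given prefix of $T$, and a $\select$ query finds the occurrence with a given number.
If $T\in[0\dd\sigma)^n$ is produced by a grammar of size $g$, then both queries take $\Oh(\log n)$ time with $\Oh(g\sigma)$ words of space, or $\Oh(g)$ time with $\Oh(g)$ words.
For $\sigma=\Theta(g)$, this is a choice between quadratic space and reading the entire grammar.
The recognized obstacle to anything better is that $\rank$ queries count paths in directed acyclic graphs [Belazzougui, Cording, Puglisi, Tabei; ESA 2015].

We show that the quadratic barrier can be broken if the matrix multiplication exponent $\omega$ equals $2$.
Precisely, for every $\epsilon>0$ there is $\delta>0$ such that, if $\omega<2+\delta$, then exact $\rank$ and $\select$ queries over any alphabet take $\Oh(n^\epsilon)$ time with $\Oh(g^{2-\delta})$ words.
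Analogous bounds hold for counting paths between two vertices of a DAG and for counting the occurrences of a pattern in a fragment of $T$.
Consequently, any near-quadratic space lower bound at this query time would prove $\omega>2$.
These upper bounds are conditional, and the current bound $\omega\le 9/4$ does not suffice for them.

Our main tool is an index of $\Oh(d^{2-\delta})$ words that recovers any entry of the product of two $d\times d$ matrices from $\Oh(d^\epsilon)$ entries of the factors.
We also prove, with no hypothesis, that the existence of bilinear indexes of this kind for all $\epsilon>0$ is equivalent to $\omega=2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Together with random access, $\rank$ and $\select$ form the standard interface of a compact string representation~\cite{GGV03}.
For a string $T$ and a character $a$, the value $\rank_{T,a}(i)$ is the number of occurrences of $a$ in $T[0\dd i)$.
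The value $\select_{T,a}(r)$ is the position $i$ with $T[i]=a$ and $\rank_{T,a}(i)=r$.

We study these queries when $T$ is given by a \emph{straight-line grammar} (SLG), a context-free grammar whose only word is $T$, or by a \emph{run-length} straight-line grammar (RLSLG).
A grammar of size $g$ supports random access in $\Oh(\log n)$ time and $\Oh(g)$ words for every alphabet~\cite{BLR15,GJL21}.
Duyster and Kociumaka~\cite{DK26} determined the optimal trade-off between access time and space in almost all parameter regimes.
Their result extends to $\rank$ and $\select$ over constant alphabets.
Large alphabets are much less understood.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textsc{RLSLG Rank and Select}\\
\textbf{Input:} An RLSLG of size $g$ that produces a string $T\in[0\dd\sigma)^n$.\\
\textbf{Queries:} Given a character $a$ and an integer $i$, return $\rank_{T,a}(i)$ or $\select_{T,a}(i)$.
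\end{minipage}}
\medskip

The known fast solutions~\cite{BCPT15,Pre19,DK26} treat each character separately, and this multiplies their size by $\sigma$.
Alternatively, one can store just the grammar and process all of it for each query.
Duyster and Kociumaka~\cite{DK26} name the reduction of the factor $\sigma$ as a major open question, and De and Kempa~\cite{DeK26} raise the same issue.
The difficulty was identified by Belazzougui et al.~\cite{BCPT15}: the number of occurrences of a character in the expansion of a variable is a number of paths in a DAG, and this DAG can be arbitrary.

A grammar of size $g$ may use $\Theta(g)$ distinct characters, so the two solutions offer quadratic space or linear query time.
We are not aware of an earlier data structure, even a conditional one, that has $g^{2-\Omega(1)}$ words and $g^{1-\Omega(1)}$ query time for all strings of length $n\le g^{10}$.

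\begin{quote}
\emph{Do fast exact $\rank$ and $\select$ queries require space that is quadratic in the grammar size?}
\end{quote}

We give a negative answer under the well-known conjecture that the exponent $\omega$ of matrix multiplication is $2$.

\begin{theorem}\label{thm:main}
For every constant $\epsilon\in(0,\frac12]$, there is $\delta\ge\Omega(\epsilon^3/\log^5\frac1\epsilon)$ such that the following holds if $\omega<2+\delta$.
Given an RLSLG of size $g$ that produces a string $T\in[0\dd\sigma)^n$, one can deterministically, in $\Oh(g^{2+\epsilon}+g^2\log n)$ time, construct a data structure of $\Oh(g^{2-\delta})$ words that answers $\rank$ and $\select$ queries in $\Oh(n^\epsilon)$ time.
\end{theorem}

If $\omega=2$ and $n\le g^{\Oh(1)}$, the query time is thus an arbitrarily small power of $g$.
Read in the contrapositive, Theorem~\ref{thm:main} is a barrier to lower bounds.
If, for some $\epsilon>0$, query time $\Oh(n^\epsilon)$ requires $g^{2-o(1)}$ words, then $\omega>2$.

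The theorem falls short of a full answer to the question of~\cite{DK26} in three ways.
Its hypothesis is unproven, and the best known bound $\omega\le\frac94$~\cite{Ope26} is too weak for our analysis.
It improves on $\Oh(g\sigma)$ words only for $\sigma>g^{1-\delta}$.
Finally, its query time is polynomial rather than polylogarithmic.

\paragraph{Beyond Strings.}
Through the reduction of~\cite{BCPT15}, we obtain an oracle for exact path counting.

\begin{corollary}\label{cor:dag}
For every constant $\epsilon>0$, there is $\delta>0$ such that the following holds if $\omega<2+\delta$.
Every DAG with $s$ vertices and edges and with $P$ paths in total has a data structure of $\Oh(s^{2-\delta})$ words of $\Theta(\log P)$ bits that returns the number of paths between two given vertices in $\Oh(P^\epsilon)$ time.
\end{corollary}

\paragraph{Beyond Single Characters.}
Counting the occurrences of a \emph{pattern} in a fragment of $T$~\cite{MN06} meets the same barrier already over the binary alphabet, because short binary strings can encode the characters of a large alphabet.
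Our approach covers these queries too.

\begin{theorem}\label{thm:pattern}
For every constant $\epsilon>0$, there is $\delta>0$ such that the following holds if $\omega<2+\delta$.
If $T\in[0\dd\sigma)^n$ is produced by an SLG of size $g$, then there is a data structure of $\Oh(g^{2-\delta})$ words that counts the occurrences of a given length-$m$ pattern in a given fragment $T[i\dd j)$ in time $\Oh(mn^\epsilon+m^2\log n)$.
\end{theorem}

\paragraph{The Role of the Hypothesis.}
All three results come from an index for the entries of a matrix product, which has the following algebraic form.
Let $X$ and $Y$ be $d\times d$ matrices of indeterminates.
An \emph{$(s,t)$-scheme} consists of $s$ bilinear forms in $(X,Y)$ over $\Q$, viewed as stored values.
Each entry of $XY$ must be a linear combination of these forms plus at most $t$ products of a linear form in $X$ and a linear form in $Y$.
The next theorem shows that our hypothesis cannot be removed by designing a better scheme.

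\begin{theorem}\label{thm:equiv}
We have $\omega=2$ if and only if, for every $\eta>0$, there is $\gamma>0$ such that $(\Oh(d^{2-\gamma}),\Oh(d^\eta))$-schemes exist for all $d$.
\end{theorem}

\subsection{Our Techniques}
After the grammar is balanced, a $\rank$ or $\select$ query needs $\Oh(\log n)$ entries of $A^L$, where $A$ is a sparse matrix of order $d\le\Oh(g)$ and $L\le\Oh(\log n)$.
If $\ell$ is a small constant fraction of $\log n$, an entry of $A^\ell$ can be found by enumerating walks.
Only a constant number of squarings separates $A^\ell$ from $A^L$.
It therefore suffices to make one matrix product \emph{local}: each entry of $XY$ should be computable from $d^\eta$ entries of $X$ and $Y$ and an index of size $d^{2-\gamma}$.
The factors themselves are not stored, since their entries are obtained recursively.

A fast matrix multiplication algorithm applies a Kronecker power to each factor, multiplies the results entry by entry, and applies a third Kronecker power.
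The middle step is local.
Kronecker powers are known to be \emph{non-rigid}, that is, sums of a sparse matrix and a low-rank matrix~\cite{AW17,Alm21,Kiv21}.
The sparse part can be evaluated at query time, and the contribution of the low-rank part can be stored.

The obstacle is the order of quantifiers.
The intermediate vectors have length $d^{2+\beta}$, so non-rigidity must save more than a factor $d^\beta$.
The hypothesis $\omega=2$ makes $\beta$ arbitrarily small, but it gives no control over the size of the base algorithm.
The savings in~\cite{Alm21,Kiv21} deteriorate as this size grows.
We need a saving that is fixed \emph{before} the base algorithm is chosen.

To obtain it, we view an index into a vector as a sequence of digits, and we always fetch all values of the first digit together.
A dense matrix acting on the first digit then requires no further fetching.
To act on another digit, we exchange that digit with the first one, apply the matrix, and exchange back.
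The exchange is a Kronecker power of one fixed $4\times4$ matrix, so its non-rigidity does not depend on the base algorithm.

\subsection{Related Work}
De and Kempa~\cite{DeK26} proved that answering a batch of $\rank$ queries in time near-linear in the size of the grammar and the batch would give near-quadratic Boolean matrix multiplication.
Their reduction constrains construction and query time rather than space.
Theorem~\ref{thm:main} goes in the other direction and turns fast matrix multiplication into a smaller data structure.

Alman and Vassilevska Williams~\cite{AV26} showed that a fast matrix multiplication algorithm can be converted into a data structure for the entries of a \emph{thin} product, whose inner dimension is a small power of the outer ones; see~\cite{MMDS26} for an extension.
This is the closest precedent for our product index.
In the thin case, the factors are much smaller than the product and can be stored.
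Here they are square and as large as the product, so the index must be smaller than each factor and must probe the factors only a few times.

Matrix rigidity is due to Valiant~\cite{Val77}.
The proof of Lemma~\ref{lem:shear}, which discards rows and columns with atypical letter counts, follows the method of~\cite{AW17,Alm21,Kiv21}.
Exchanging coordinates with a common work register, so that dense Kronecker factors are paid for only once, also appears in~\cite[Appendix~E]{WHT26}, where it is used to build linear circuits.
Non-rigidity of Kronecker products has recently been applied to text-to-pattern Hamming distances~\cite{Ham26}.
We prove all the rigidity statements that we use.

\subsection{Open Problems}
The main question is whether Theorem~\ref{thm:main} holds unconditionally.
Theorem~\ref{thm:equiv} suggests that a proof would have to use the fact that our matrices are powers of a sparse matrix at every squaring, not only at the bottom of the recursion.
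Even assuming $\omega=2$, we do not know how to achieve $g\sigma^{1-\Omega(1)}$ words and $n^\epsilon$ time for alphabets of size $\sigma=\sqrt g$, or truly subquadratic space with polylogarithmic query time.

\section{Preliminaries}\label{sec:prelim}

Strings are indexed from $0$, logarithms are binary, and $[a\dd b)=\{a,\ldots,b-1\}$.
We use the word RAM with words of $\Omega(\log(n\sigma))$ bits.
The constants hidden in bounds on time and space may depend on the fixed parameters $\epsilon$ and $\eta$.
Those in the lower bounds on $\delta$ and $\gamma$ are absolute.

\paragraph{Straight-Line Grammars.}
An SLG has terminals and variables, jointly called symbols, and a start symbol.
Each variable has one right-hand side, which is a string of symbols, and the dependencies between variables are acyclic.
We write $\expand(X)$ for the string of terminals derived from a symbol $X$.
The grammar produces the expansion of its start symbol, and its size is the total length of the right-hand sides.
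In an RLSLG, each run $Y^k$ in a right-hand side contributes only one to the size.

\begin{fact}\label{fact:balance}
Let $T$ be a string of length $n\ge2$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Section~5.2]{DK26}, extending~\cite{Gan21})}
An RLSLG of size $g$ producing $T$ can be transformed in $\Oh(g)$ time into an RLSLG of size $\Oh(g)$ producing $T$ in which every right-hand side has $\Oh(1)$ runs, and $|\expand(Y)|\le\frac12|\expand(X)|$ whenever a variable $Y$ occurs in the right-hand side of $X$.
\item[(b)] \textup{(\cite{GJL21})}
If an SLG of size $g$ produces $T$, then so does an SLG of size $\Oh(g)$ whose right-hand sides have length two and whose parse tree has height $\Oh(\log n)$.
\end{enumerate}
\end{fact}

We delete all symbols that have an empty expansion or do not occur in the parse tree.
The parse tree in~(a) then has height at most $1+\log n$, and both grammars have $\Oh(n\log n)$ symbols.

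\paragraph{Matrix Multiplication.}
We write $\otimes$ for the Kronecker product and $\odot$ for the entrywise product of vectors.
Let $R(q)$ be the least number of products, each of a linear form in $X$ and a linear form in $Y$, whose span over $\Q$ contains all entries of the product $XY$ of two $q\times q$ matrices.
Then $q^2\le R(q)=q^{\omega+o(1)}$, and $\omega$ is the same over $\Q$ and $\mathbb{C}$; see~\cite[Chapter~15]{BCS97}.

\paragraph{Binomial Estimates.}
Let $\ham$ denote the Hamming distance and $H$ the binary entropy function.
For $0<\rho\le\frac12$, a Hamming ball of radius $\rho k$ in $\{0,1\}^k$ has at most $2^{H(\rho)k}$ elements.
By Hoeffding's inequality, a sum of $k$ independent $\{0,1\}$-valued variables exceeds its mean by more than $\theta k$ with probability at most $e^{-2\theta^2k}\le 2^{-2\theta^2k}$.
The same bound holds for the lower tail.

\section{Random Access to Kronecker Transforms}\label{sec:kron}

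The results of this section are unconditional.
They hold over any commutative ring, where we charge unit cost for storing an element and for a ring operation.

\subsection{Exchanging Two Digits}
Let $K=2^k$ with $k\ge1$, and identify $[0\dd K)$ with $\{0,1\}^k$.
We consider $K^2\times K^2$ matrices whose rows and columns are indexed by pairs $(a,b)\in[0\dd K)^2$.

\begin{definition}\label{def:dec}
A \emph{$(\rho,r)$-decomposition} of such a matrix $F$ is an identity $F=S+PQ$ in which $P$ has at most $r$ columns and $S[(a,b),(a',b')]=0$ whenever $\ham(b,b')>\rho$.
\end{definition}

There is no restriction on $a$ and $a'$.
Hence, diagonal matrices and matrices of the form $U\otimes I_K$ have $(0,0)$-decompositions.

\begin{observation}\label{obs:compose}
A $(\rho_1,r_1)$-decomposition of $F_1$ and a $(\rho_2,r_2)$-decomposition of $F_2$ yield a $(\rho_1+\rho_2,r_1+r_2)$-decomposition of $F_1F_2$.
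\end{observation}
\begin{proof}
If $F_i=S_i+P_iQ_i$, then $F_1F_2=S_1S_2+P_1(Q_1F_2)+(S_1P_2)Q_2$.
The condition on $S_1S_2$ follows from the triangle inequality.
\end{proof}

We also view a pair $(a,b)$ as the length-$k$ string over $\Gamma=\{00,01,10,11\}$ whose $i$th letter consists of the $i$th bits of $a$ and $b$.
For a matrix $E$ indexed by $\Gamma$, this makes $E^{\otimes k}$ a matrix indexed by pairs.
Let $e_\alpha$ be the unit vector of a letter $\alpha\in\Gamma$.

\begin{lemma}\label{lem:shear}
Let $E=I_4\pm e_\alpha e_\beta^{\top}$ for distinct $\alpha,\beta\in\Gamma$.
For every $\theta>0$, the matrix $E^{\otimes k}$ has a $(2\theta k,\,2K^{2-2\theta^2})$-decomposition.
\end{lemma}
\begin{proof}
Let $\#(s)$ be the number of letters $\alpha$ in $s\in\Gamma^k$.
If $E^{\otimes k}[s,s']\ne0$, then every position $i$ satisfies $s_i=s'_i$ or $(s_i,s'_i)=(\alpha,\beta)$.
In that case, $s$ and $s'$ differ in exactly $\#(s)-\#(s')$ positions.

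Obtain $S$ from $E^{\otimes k}$ by zeroing the rows $s$ with $\#(s)>(\frac14+\theta)k$ and the columns $s'$ with $\#(s')<(\frac14-\theta)k$.
If $S[s,s']\ne0$, then $s$ and $s'$ differ in at most $2\theta k$ positions, and so do their second components.
By Hoeffding's inequality, at most $K^{2-2\theta^2}$ rows and at most $K^{2-2\theta^2}$ columns were zeroed.
The difference $E^{\otimes k}-S$ is a sum of one outer product for each of these rows and columns.
\end{proof}

\begin{lemma}\label{lem:digit}
For every $K\times K$ matrix $U$ and every $\theta>0$, the matrix $I_K\otimes U$ has a $(12\theta k,\,12K^{2-2\theta^2})$-decomposition.
It can be computed in $\Oh(K^6)$ time.
\end{lemma}
\begin{proof}
Let $\Pi$ be the permutation matrix of $(a,b)\mapsto(b,a)$, so that $I_K\otimes U=\Pi\,(U\otimes I_K)\,\Pi$.
We have $\Pi=\pi^{\otimes k}$, where $\pi$ fixes the letters $00$ and $11$ and exchanges $01$ with $10$.
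On the two exchanged letters,
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Extend each factor by the identity on $00$ and $11$, and take Kronecker powers.
This expresses $\Pi$ as the product of a diagonal matrix and three matrices covered by Lemma~\ref{lem:shear}.
Thus, $I_K\otimes U$ is a product of six such matrices and three matrices with $(0,0)$-decompositions.
Observation~\ref{obs:compose} combines their decompositions using $\Oh(1)$ multiplications of matrices of order $\Oh(K^2)$.
\end{proof}

\subsection{Evaluating One Entry}

In the following lemma, $h$ and $\gamma$ do not depend on $K$ or $U$.

\begin{lemma}\label{lem:kron}
For every $\eta\in(0,\frac12]$, there are an integer $h$ and a real $\gamma\in(0,\eta]$ with $\gamma\ge\Omega(\eta^3/\log^2\frac1\eta)$ such that the following holds.
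Let $K\ge2$ be a power of two and let $N=K^h$.
Given a $K\times K$ matrix $U$ and a length-$N$ vector $x$, one can in $\Oh(N^{1+\eta})$ time compute $U^{\otimes h}x$ and an index of size $\Oh(N^{1-\gamma})$.
With this index, any entry of $U^{\otimes h}x$ can be recovered in $\Oh(N^\eta)$ time using $\Oh(N^\eta)$ probes to $x$.
\end{lemma}
\begin{proof}
Set $h=\lceil 8/\eta\rceil$ and choose $\theta\in(0,\frac1{24}]$ with $H(12\theta)\le\eta/2$ and $\theta\ge\Omega(\eta/\log\frac1\eta)$.
Set $\gamma=2\theta^2/h$.
Let $I_K\otimes U=S+PQ$ be the decomposition from Lemma~\ref{lem:digit}.

We index length-$N$ vectors by $h$ digits $(i_0,\ldots,i_{h-1})\in[0\dd K)^h$.
Let $x^{(0)}$ be the result of applying $U$ along digit $0$ of $x$.
For $j\in[1\dd h)$, let $x^{(j)}$ be the result of applying $U$ along digit $j$ of $x^{(j-1)}$.
Then $x^{(h-1)}=U^{\otimes h}x$.

\emph{The index.}
For $j\in[1\dd h)$, a \emph{$j$-slice} of a vector consists of the $K^2$ entries obtained by fixing all digits except $i_0$ and $i_j$.
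We index it by $(i_0,i_j)$.
If $z$ is a $j$-slice of $x^{(j-1)}$, then the corresponding slice of $x^{(j)}$ is
\begin{equation}\label{eq:slice}
(I_K\otimes U)z=Sz+P(Qz).
\end{equation}
We store $Qz$ for every $j\in[1\dd h)$ and every $j$-slice $z$ of $x^{(j-1)}$.
This takes at most $h\cdot K^{h-2}\cdot12K^{2-2\theta^2}\le\Oh(N^{1-\gamma})$ elements.
We also store $U$, $S$, and $P$, which take $\Oh(K^4)\le\Oh(N^{1/2})$ elements.
The vectors $x^{(j)}$ and all values $Qz$ can be computed in $\Oh(K^6+NK^2)\le\Oh(N^{1+\eta})$ time.

\emph{Queries.}
A \emph{page} consists of the $K$ entries obtained by fixing all digits except $i_0$.
We recursively compute the whole page that contains the requested entry.
A page of $x^{(0)}$ is obtained from the corresponding page of $x$ in $\Oh(K^2)$ time.

Consider a page of $x^{(j)}$ with $j\ge1$ and $i_j=b$.
It lies within a single $j$-slice.
By \eqref{eq:slice} and Definition~\ref{def:dec}, it is determined by the stored vector $Qz$ of that slice and by the pages of $z$ whose digit $i_j$ is at distance at most $12\theta\log K$ from $b$.
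There are at most $K^{H(12\theta)}\le K^{\eta/2}$ such pages.
Once they have been computed recursively, the $K$ required rows of \eqref{eq:slice} can be evaluated in $\Oh(K^3)$ time.

The recursion has $h$ levels, so it makes at most $hK^{h\eta/2}=hN^{\eta/2}$ calls.
The total time, and hence also the number of probes, is $\Oh(N^{\eta/2+3/h})\le\Oh(N^\eta)$.
\end{proof}

\begin{observation}\label{obs:linear}
In Lemma~\ref{lem:kron}, the stored values that depend on $x$ are linear forms in $x$.
Each answer is a linear combination of these values and the probed entries of $x$.
The forms, the coefficients, and the probed positions do not depend on $x$.
\end{observation}

\section{Random Access to Matrix Products}\label{sec:product}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:product}
For every $\eta\in(0,\frac12]$, there is $\gamma\ge\Omega(\eta^3/\log^2\frac1\eta)$ such that, if $\omega<2+\gamma$, then the following holds for some constant integer $D\ge1$.
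Let $M\ge2$ satisfy $M\equiv1\pmod D$, and let $M$ and $d$ fit in $\Oh(1)$ words.
Given $X,Y\in\Z_M^{d\times d}$, one can in $\Oh(d^{2+\eta})$ time compute $XY$ and an index of $\Oh(d^{2-\gamma})$ words.
With this index, any entry of $XY$ can be recovered in $\Oh(d^\eta)$ time using $\Oh(d^\eta)$ probes to $X$ and $Y$.
\end{theorem}
\begin{proof}
Let $h$ and $\gamma$ be the constants of Lemma~\ref{lem:kron} for the parameter $\eta/8$.

\emph{The base algorithm.}
Since $\omega<2+\gamma$, there are powers of two $q\ge2$ and $K_0$ with $q^2\le R(q)\le K_0\le q^{2+\gamma}$.
For a $q\times q$ matrix $X$, let $\vect(X)$ be the vector of its entries, padded with zeros to length $K_0$.
By the definition of $R(q)$, there are $U_0,V_0,W_0\in\Q^{K_0\times K_0}$ such that
\[
\vect(XY)=W_0\bigl((U_0\,\vect(X))\odot(V_0\,\vect(Y))\bigr)
\]
is a polynomial identity in the entries of $X$ and $Y$.
Let $D$ be a common denominator of the entries of $U_0,V_0,W_0$.
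Since $D$ is invertible modulo $M$, the identity remains valid over $\Z_M$.
The three matrices have constant size and are built into the algorithm.

For matrices of order $q^t$, define $\vect$ as the linear map with $\vect(X_1\otimes\cdots\otimes X_t)=\vect(X_1)\otimes\cdots\otimes\vect(X_t)$.
It again lists the matrix entries together with zeros, and positions can be converted in either direction in $\Oh(t)$ time.
We have
\begin{equation}\label{eq:fmm}
\vect(XY)=W_0^{\otimes t}\bigl((U_0^{\otimes t}\,\vect(X))\odot(V_0^{\otimes t}\,\vect(Y))\bigr).
\end{equation}
Indeed, both sides are bilinear in $(X,Y)$, and they agree on Kronecker products of $q\times q$ matrices, which span all matrices of order $q^t$.

\emph{The index.}
Let $s$ be the least positive integer with $q^{sh}\ge d$.
Set $t=sh$, and pad $X$ and $Y$ with zeros to order $q^t\le q^hd$.
Let $K=K_0^s$, so that
\[
N:=K^h\le(q^t)^{2+\gamma}\le\Oh(d^{2+\gamma}).
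\]
The three transforms in \eqref{eq:fmm} are the $h$th Kronecker powers of the $K\times K$ matrices $U=U_0^{\otimes s}$, $V=V_0^{\otimes s}$, and $W=W_0^{\otimes s}$.
We apply Lemma~\ref{lem:kron} to $(U,\vect(X))$, to $(V,\vect(Y))$, and to $(W,p)$, where
\[
p=(U^{\otimes h}\vect(X))\odot(V^{\otimes h}\vect(Y)).
\]
We keep only the three resulting indexes.
Their total size is
\[
\Oh(N^{1-\gamma})\le\Oh\bigl(d^{(2+\gamma)(1-\gamma)}\bigr)\le\Oh(d^{2-\gamma}).
\]
The construction also yields $XY$.
As $\gamma\le\eta/8$, it takes $\Oh(N^{1+\eta/8})\le\Oh(d^{2+\eta})$ time.

\emph{Queries.}
The third index recovers an entry of $XY$ from $\Oh(N^{\eta/8})$ entries of $p$.
The first two indexes recover each of these from $\Oh(N^{\eta/8})$ entries of $X$ and $Y$.
Including the conversion of positions, the time is $\Oh(N^{\eta/4}\log N)\le\Oh(d^\eta)$.
\end{proof}

\subsection{The Converse}

\begin{lemma}\label{lem:converse}
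If $d\times d$ matrices admit an $(s,t)$-scheme with $s\le d^2/2$, then $R(d)\le td^2(1+2\log d)$.
\end{lemma}
\begin{proof}
Write $(XY)[u,v]=B_{uv}+\sum_{i=1}^{s}c_{uvi}f_i$, where $f_1,\ldots,f_s$ are the forms of the scheme and $B_{uv}$ is a sum of at most $t$ products.
Equip $\Q^{d\times d}$ with the standard inner product, and let
\[
Z=\Bigl\{C\in\Q^{d\times d}:\textstyle\sum_{u,v}C[u,v]\,c_{uvi}=0\text{ for all }i\Bigr\}.
\]
Then $\dim Z\ge d^2/2$, and all forms $\langle C,XY\rangle$ with $C\in Z$ lie in the span of one set of at most $td^2$ products.
For signed permutation matrices $F$ and $G$, we have $\langle FCG,XY\rangle=\langle C,(F^\top X)(YG^\top)\rangle$.
Hence, each \emph{translate} $FZG$ also needs at most $td^2$ products.
It suffices to show that at most $1+2\log d$ translates span $\Q^{d\times d}$.

Let $\Pi_L$ denote the orthogonal projection onto a subspace $L$.
The average of $\Pi_{FZG}$ over all pairs $(F,G)$ commutes with every map $C\mapsto FCG$.
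Commuting with the sign changes makes it diagonal, and commuting with the permutations then makes it scalar.
Comparing traces shows that the scalar is $\dim Z/d^2\ge\frac12$.

Choose translates one at a time, and let $L$ be the orthogonal complement of their current span.
By averaging, some translate $Z'$ satisfies $\tr(\Pi_L\Pi_{Z'}\Pi_L)\ge\frac12\dim L$.
This symmetric operator has eigenvalues in $[0,1]$, so its rank is at least its trace.
Consequently, $\dim\Pi_L(Z')\ge\frac12\dim L$, and adding $Z'$ at least halves $\dim L$.
Initially $\dim L=d^2$, so $L$ vanishes after at most $1+2\log d$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Suppose that $\omega=2$, and carry out the construction of Theorem~\ref{thm:product} over $\Q$.
Each entry of $p$ is a product of a linear form in $X$ and a linear form in $Y$.
By Observation~\ref{obs:linear}, the index for $(W,p)$ is an $(\Oh(d^{2-\gamma}),\Oh(d^\eta))$-scheme.

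Conversely, such schemes satisfy the assumption of Lemma~\ref{lem:converse} for all large $d$.
Thus, $R(d)\le\Oh(d^{2+\eta}\log d)$ for every $\eta>0$, which gives $\omega=2$.
\end{proof}

\section{Counting Paths in Shallow DAGs}\label{sec:paths}

Consider a DAG with positive integer edge weights, possibly with parallel edges.
The weight of a path is the product of its edge weights, so a path with no edges has weight $1$.
Let $\paths(u,v)$ be the total weight of the paths from $u$ to $v$.

\begin{proposition}\label{prop:paths}
For every $\epsilon\in(0,\frac12]$, there is $\delta\ge\Omega(\epsilon^3/\log^5\frac1\epsilon)$ such that the following holds if $\omega<2+\delta$.
Let $\nu\ge2$ be an integer that fits in $\Oh(1)$ words.
Consider a DAG with $d\le\nu$ vertices, out-degrees at most two, and weights at most $\nu$, in which every path has at most $\log\nu$ edges.
In $\Oh(d^{2+\epsilon}+d^2\log\nu)$ time, one can construct a data structure of $\Oh(d^{2-\delta})$ words that, given $u$ and $v$ with $\paths(u,v)\le\nu$, returns $\paths(u,v)$ in $\Oh(\nu^\epsilon)$ time.
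\end{proposition}
\begin{proof}
Set $J=\lceil\log(4/\epsilon)\rceil$ and $\eta=\epsilon/(2J)$.
Let $\delta$ be the constant $\gamma$ of Theorem~\ref{thm:product} for this $\eta$, and let $D$ be the integer from that theorem.
We compute modulo $M=D\nu+1>\nu$.

For every vertex $v$, add a vertex $v'$, an edge from $v$ to $v'$, and a loop at $v'$, both of weight $1$.
Let $A$ be the weighted adjacency matrix of the resulting graph.
It has order $2d$ and at most three nonzero entries per row.
A walk of length $L$ from an original vertex $u$ to $v'$ consists of a path from $u$ to $v$, the edge to $v'$, and a uniquely determined number of loops.
Hence, $A^L[u,v']\equiv\paths(u,v)\pmod M$ for every $L\ge1+\log\nu$.

Let $\ell=\lceil(1+\log\nu)/2^J\rceil\le2+\frac\epsilon4\log\nu$.
Define $B_0=A^\ell$ and $B_{j+1}=B_j^2$ for $j\in[0\dd J)$.
Since $2^J\ell\ge1+\log\nu$, the answer to a query is $B_J[u,v']$.

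We compute $B_0$ in $\Oh(d^2\ell)$ time by repeated multiplication with the sparse matrix $A$.
For each $j\in[0\dd J)$ in turn, we apply Theorem~\ref{thm:product} with $X=Y=B_j$.
We retain the $J$ indexes and the nonzero entries of $A$, and we discard all matrices $B_j$.
As $J$ is a constant, this gives the claimed space and construction time.

An entry of $B_0$ is obtained by enumerating the walks of length $\ell$ from one vertex.
This takes time $t_0\le\Oh(3^\ell)\le\Oh(\nu^{\epsilon/2})$.
An entry of $B_{j+1}$ is obtained from its index, with each probe to $B_j$ answered recursively.
This takes time $t_{j+1}\le\Oh(d^\eta)\cdot(1+t_j)$.
Therefore, $t_J\le\Oh(d^{J\eta}\nu^{\epsilon/2})\le\Oh(\nu^\epsilon)$.
\end{proof}

To handle a vertex of out-degree $\Delta>2$, we \emph{binarize} it.
We replace its outgoing edges with a binary tree of size $\Oh(\Delta)$ and height $\Oh(\log\Delta)$.
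The edges that reach the former out-neighbors keep the original weights, and all other edges get weight $1$.
This preserves $\paths(u,v)$ for all original vertices.

\section{Rank and Select in Grammar-Compressed Strings}\label{sec:strings}

The \emph{DAG of a grammar} has a vertex for each symbol.
For each run $Y^k$ in the right-hand side of a variable $X$, it has an edge of weight $k$ from $X$ to $Y$.
Then $\paths(X,Y)$ is the number of nodes labeled $Y$ in the parse tree of $X$.
In particular, for a terminal $a$, the value $\paths(X,a)$ is the number of occurrences of $a$ in $\expand(X)$.
We assume $n\ge2$ throughout.

\subsection{Characters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Fact~\ref{fact:balance}(a) and binarize the DAG of the resulting grammar.
It has $\Oh(\min(g,n\log n))$ vertices, weights at most $n$, and paths with $\Oh(\log n)$ edges.
Hence, it satisfies the assumptions of Proposition~\ref{prop:paths} with $\nu=n^c$ for an absolute integer constant $c\ge1$.
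We apply that proposition with parameter $\epsilon/(2c)$.
Each value $\paths(X,a)$ is at most $n$, so it can now be retrieved in $\Oh(n^{\epsilon/2})$ time.
We also store the grammar, the expansion lengths, and a sorted list of the terminals, which takes $\Oh(g)$ words.

A query first locates $a$ in the list by binary search; queries about absent characters are trivial.
The value $\rank_{T,a}(n)$ is a single path count.
For $i<n$, we descend in the parse tree to the leaf at position $i$.
Suppose that the current variable has right-hand side $Y_0^{k_0}Y_1^{k_1}\cdots$.
Using the expansion lengths and one division, we find in $\Oh(1)$ time the run $j$ that contains position $i$ and the number $k$ of complete copies of $Y_j$ that precede it in this run.
We add
\[
k\cdot\paths(Y_j,a)+\sum_{j'<j}k_{j'}\cdot\paths(Y_{j'},a)
\]
to the answer and continue in the next copy of $Y_j$.
The skipped subtrees partition $T[0\dd i)$, so the total is $\rank_{T,a}(i)$.

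For $\select_{T,a}(r)$, the lengths and the counts exchange roles.
We use the counts $\paths(Y_j,a)$ to find the child that contains the requested occurrence, and we add up the lengths of the skipped subtrees.

Either query retrieves $\Oh(\log n)$ counts, so it takes $\Oh(n^{\epsilon/2}\log n)\le\Oh(n^\epsilon)$ time.
The space, the construction time, and the bound on $\delta$ come from Proposition~\ref{prop:paths}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dag}]
We use the reduction of~\cite{BCPT15} with a marker for each vertex.
For a vertex $v$ whose outgoing edges lead to $u_1,\ldots,u_k$, create a terminal $a_v$ and a rule $X_v\to a_vX_{u_1}\cdots X_{u_k}$.
By induction, the number of occurrences of $a_v$ in $\expand(X_u)$ is the number of paths from $u$ to $v$.
Let the start symbol concatenate all variables $X_u$.
This grammar has size $\Oh(s)$ and produces a string of length $P$, where $P$ includes the paths with no edges.
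We store the endpoints of each $\expand(X_u)$ in the concatenation.
A path count is then the difference of two $\rank$ values, which Theorem~\ref{thm:main} provides.
\end{proof}

\subsection{Patterns}

We combine Proposition~\ref{prop:paths} with the standard grid for pattern occurrences that cross the boundary within a rule; see~\cite{CN11}.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We may assume $\epsilon\le\frac12$.
Theorem~\ref{thm:main} handles $m=1$, so consider a pattern $\mathcal P$ of length $m\ge2$.

\emph{The data structure.}
Use the grammar of Fact~\ref{fact:balance}(b).
It has $g'\le\min(n,\Oh(g))$ variables, each with a rule $X\to X_LX_R$.
Sort the variables lexicographically in two ways, breaking ties arbitrarily: by the reverse of $\expand(X_L)$ and by $\expand(X_R)$.
The two positions of $X$ define a point in $[0\dd g')^2$.
A \emph{box} is a product of two dyadic intervals, each of length at most $2g'$.
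With $\lambda=\log(2g')$, each point lies in $\Oh(\lambda^2)$ boxes, and each rectangle is a disjoint union of $\Oh(\lambda^2)$ boxes.

Extend the DAG of the grammar with a sink for each box that contains a point.
For each variable $X$, add a vertex $X^\circ$, an edge from $X$ to $X^\circ$, and edges from $X^\circ$ to all boxes containing $X$.
The new edges have weight $1$.
For a symbol $Y$ and a box $\mathcal B$, we then have
\[
\paths(Y,\mathcal B)=\sum_{X\in\mathcal B}\paths(Y,X)\le n,
\]
because the sum counts internal nodes of a binary parse tree with at most $n$ leaves.

Every path visits at most one vertex $X^\circ$, and all other vertices have out-degree at most three.
After binarization, the DAG thus has $\Oh(g'\lambda^2)$ vertices, and its paths have $\Oh(\log n)$ edges.
We apply Proposition~\ref{prop:paths} with $\nu=n^c$ and parameter $\epsilon/(2c)$ for a suitable constant $c$.
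It provides the values $\paths(Y,\mathcal B)$ in $\Oh(n^{\epsilon/2})$ time each.
For its constant $\delta_0>0$, the space is $\Oh((g'\lambda^2)^{2-\delta_0})\le\Oh(g^{2-\delta_0/2})$.
We also store the grammar, the expansion lengths, the two orders, and a sorted list of the nonempty boxes.
We take $\delta$ to be the smaller of $\delta_0/2$ and the constant of Theorem~\ref{thm:main}.

\emph{Occurrences within one symbol.}
For $k\in[1\dd m)$, let $\mathcal R_k$ be the set of variables $X$ such that $\expand(X_L)$ ends with $\mathcal P[0\dd k)$ and $\expand(X_R)$ starts with $\mathcal P[k\dd m)$.
It consists of the points in a rectangle, whose sides we find by binary search in the two orders.
Each comparison extracts a prefix or suffix of length at most $m$, which takes $\Oh(m+\log n)$ time.
Finding all the rectangles therefore takes $\Oh(m^2\log n+m\log^2n)$ time.

Every occurrence of $\mathcal P$ in $\expand(Y)$ has a unique lowest parse-tree node that covers it.
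The children of this node split the occurrence at a unique position $k$.
Hence, the number of occurrences is
\[
\sum_{k=1}^{m-1}\ \sum_{X\in\mathcal R_k}\paths(Y,X).
\]
After decomposing the rectangles into boxes, this is a sum of $\Oh(m\lambda^2)$ values $\paths(Y,\mathcal B)$.

\emph{Occurrences within a fragment.}
By descending to the two ends of the fragment, we write $T[i\dd j)=\expand(Y_1)\cdots\expand(Y_r)$ with $r\le\Oh(\log n)$.
The occurrences contained in a single part are counted as above, in $\Oh(mn^{\epsilon/2}\log^3n)$ total time.
Every other occurrence starts in a unique part and extends beyond its end.
For each part, we extract the at most $2m$ characters of $T[i\dd j)$ around its end.
We then naively test the at most $m-1$ starting positions in that part from which an occurrence would extend beyond it.
This takes $\Oh(m^2+\log n)$ time per part.
The overall query time is $\Oh(mn^\epsilon+m^2\log n)$.
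\end{proof}

\end{document}
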